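\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\MCG}{\mathrm{MCG}(\Sigma)}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the combination theorem for parabolically geometrically finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Udall's combination theorem for graphs of parabolically geometrically finite (PGF) subgroups of mapping class groups. The main step attaches an integer valued Lipschitz function on the curve graph to any sequence of multicurves with large local subsurface projections. This function replaces the analysis of the order in which a geodesic passes the multicurves, and it leads to a distance estimate with an explicit constant that is linear in the genus.
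\end{abstract}

\section{Introduction}

Let $\Sigma$ be a closed oriented surface of genus $g\geq 2$. Kleinian groups have long served as a model for the study of subgroups of the mapping class group $\MCG$. The convex cocompact subgroups of Farb--Mosher \cite{FM02} are one outcome. By Kent--Leininger \cite{KL08} and Hamenst\"adt \cite{H05}, they are the finitely generated subgroups whose orbit maps to the curve graph $C(\Sigma)$ are quasi-isometric embeddings. Dowdall--Durham--Leininger--Sisto \cite{DDLS24} extended this condition to allow multitwists as parabolic elements. They call a subgroup \textit{parabolically geometrically finite} (PGF) when it is hyperbolic relative to twist groups and its coned off Cayley graph quasi-isometrically embeds in $C(\Sigma)$ by an orbit map.

The first examples with parabolics were finitely generated Veech groups, by Tang \cite{T21}, and certain free products of multitwist groups, by Loa \cite{L21}. Udall \cite{U26} produced many more with a combination theorem that generalizes the one of Leininger--Reid \cite{LR06}. It concerns PGF groups amalgamated along peripheral twist groups. The hypothesis, called $L$\textit{-local large projections}, is that whenever two PGF groups are glued along a twist group with multicurve $B$, their other multicurves project at least $L$ apart in each component of $\Sigma\setminus B$. Below, $M$ is the constant of the Bounded Geodesic Image Theorem. Theorem \ref{thm:main} is the detailed statement.

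\begin{introthm}[Udall]\label{thm:intro}
Let $\cG$ be a normalized PGF graph of groups with fundamental group $G$, and let $\phi:G\to\MCG$ be a compatible homomorphism with $L$-local large projections, where $L\geq M+18$. Then $\phi$ embeds $G$ as a PGF group, in which every element of infinite order is pseudo-Anosov or lies in a twist group.
\end{introthm}

The theorem is used, for instance, in the recent construction of hierarchically hyperbolic surface-by-surface groups \cite{DDLRS26}. Aougab--Bray--Dowdall--Hoganson--Maloni--Whitfield \cite{ABDHMW25} prove related results for free products of reducible groups that are well separated in $C(\Sigma)$. We know of no earlier proof of Theorem \ref{thm:intro} other than Udall's, and our purpose is to give a simpler one.

A path in the Bass--Serre tree gives a sequence of multicurves $B_0,\ldots,B_{n+1}$, and the difficulty is to bound the distance between its ends from below. Udall first proves a local to global statement for projections and two filling lemmas. He then determines the order in which a geodesic passes the $B_i$, and finally cuts the geodesic into long segments and runs of short segments, which are estimated separately \cite[Lemmas 4.8--4.13 and 5.1]{U26}. We instead prove two inequalities, valid for any components $\beta_i$ of the $B_i$:
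\begin{align}
n&\leq (2g-1)\,d(\beta_0,\beta_{n+1}),\label{eq:one}\\
\sum_{i=0}^{n}d(\beta_i,\beta_{i+1})&\leq d(\beta_0,\beta_{n+1})+6n.\label{eq:two}
\end{align}
For the first, we assign to \emph{every} curve the first index $i$ at which it projects near $B_{i-1}$ in some component of $\Sigma\setminus B_i$, and show that this index is a Lipschitz function on $C(\Sigma)$. The second is a telescoping sum. Substituting \eqref{eq:one} into \eqref{eq:two} gives the required bound, with no ordering along a geodesic and no distinction between long and short segments.

Several ingredients come from earlier work. Admissible sequences are Udall's. So is the idea that a subsurface growing along the sequence must soon exhaust $\Sigma$ \cite[Lemma 4.10]{U26}, and he uses a version of \eqref{eq:two} for sequences of bounded length in the proof of \cite[Lemma 5.1]{U26}. Iterating the Behrstock inequality along a sequence is a standard device; see \cite{M10,M13,BBKL20}. For relative hyperbolicity, where \cite{U26} applies Dahmani's combination theorem \cite{D03}, we glue coned off Cayley graphs at cone points as Bigdely--Wise do \cite{BW13}. The new parts are the Lipschitz function and the way it is combined with \eqref{eq:two}. No result of \cite{U26} is used. Apart from Bass--Serre theory and the definition of a pseudo-Anosov, we rely only on Propositions \ref{prop:lip}--\ref{prop:bowditch}.

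\medskip
\noindent\textbf{Outline}: Section \ref{sec:facts} collects the background. Section \ref{sec:pgf} defines the groups involved and gives the full statement of the theorem. Section \ref{sec:chains} proves \eqref{eq:one} and \eqref{eq:two}, and Section \ref{sec:proof} deduces the theorem. Numbered references to \cite{U26} follow the arXiv version.

\section{Definitions and facts}\label{sec:facts}

\subsection{Curves and subsurface projections}

Fix a hyperbolic metric on $\Sigma$. A \textit{curve} is a simple closed geodesic, and a \textit{multicurve} is a nonempty union of disjoint curves. Two curves \textit{cross} if they are distinct and intersect. The curve graph $C(\Sigma)$ has a vertex for each curve and an edge for each disjoint pair. We write $d$ for its metric.

A \textit{piece} of a multicurve $B$ is a component $S$ of the open set $\Sigma\setminus B$. Its frontier $\partial S$ is a multicurve contained in $B$, and any curve that crosses $\partial S$ meets $S$. By Gauss--Bonnet, the area of $S$ is a positive multiple of $2\pi$. We call $B$ \textit{sparse} if none of its pieces is a pair of pants.

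Let $S$ be a piece that is not a pair of pants. A multicurve $A$ has nonempty subsurface projection $\pi_S(A)\subset C(S)$, in the sense of \cite{MM00}, exactly when $A$ meets $S$. For multicurves $A,A'$ meeting $S$, put
$$d_S(A,A')=\mathrm{diam}_{C(S)}\big(\pi_S(A)\cup\pi_S(A')\big).$$
This satisfies the triangle inequality. In the next three statements, $S$ and $S'$ are pieces of any multicurves, and are not pairs of pants.

\begin{proposition}[{\cite[Lemmas 2.2 and 2.3]{MM00}}]\label{prop:lip}
If $A$ and $A'$ meet $S$ and $A\cup A'$ is a multicurve, then $d_S(A,A')\leq 2$.
\end{proposition}

\begin{proposition}[{Behrstock inequality \cite{B06}, \cite[Lemma 2.5]{M10}}]\label{prop:behrstock}
Suppose $\partial S$ meets $S'$ and $\partial S'$ meets $S$. If a curve $\gamma$ meets both $S$ and $S'$, and $d_S(\gamma,\partial S')\geq 10$, then $d_{S'}(\gamma,\partial S)\leq 4$.
\end{proposition}

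\begin{proposition}[{Bounded Geodesic Image Theorem \cite[Theorem 3.1]{MM00}}]\label{prop:bgi}
There is $M=M(\Sigma)$ with the following property. If curves $\gamma,\gamma'$ meet $S$ and $d_S(\gamma,\gamma')\geq M$, then each geodesic from $\gamma$ to $\gamma'$ in $C(\Sigma)$ has a vertex that does not meet $S$.
\end{proposition}

\subsection{Relative hyperbolicity}

Graphs in this subsection are simplicial, with edges of length $1$. A graph is \textit{fine} if any two vertices are joined by only finitely many embedded paths of each length.

Let $G$ be a finitely generated group and $\cH$ a finite collection of infinite, finitely generated, proper subgroups. The \textit{coned off Cayley graph} $\widehat G$ is a Cayley graph of $G$ together with a \textit{cone point} for each coset $fH$, $H\in\cH$, joined to every element of that coset. The group $G$ acts on $\widehat G$ with finite edge stabilizers and finitely many orbits of edges, and the cone points are the vertices with infinite stabilizer. We say $G$ is \textit{hyperbolic relative to} $\cH$ if $\widehat G$ is fine and hyperbolic. Other graphs may be used in place of $\widehat G$, by Bowditch's characterization \cite{B12} (see also \cite[Theorem 5.1]{H10}) and the relative \v{S}varc--Milnor lemma \cite[Theorem 5.1]{CC07}.

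\begin{proposition}\label{prop:bowditch}
Let $G$ and $\cH$ be as above. Suppose $G$ acts on a connected fine hyperbolic graph $X$ with finite edge stabilizers and finitely many orbits of edges. Suppose $\cH$ consists of the stabilizer of one vertex from each orbit of vertices with infinite stabilizer. Then $G$ is hyperbolic relative to $\cH$, and for any vertex $x$ the map $f\mapsto fx$ is a quasi-isometry from $(G,d_{\widehat G})$ to $X$.
\end{proposition}

The following lemma is well known for relatively hyperbolic groups; see for example \cite[Proposition 4.22]{LD24}. We include a proof since it is short.

\begin{lemma}\label{lem:fixed}
Let an infinite group $J$ act on a connected fine graph with finite edge stabilizers. Then $J$ fixes at most one vertex. If its orbits are bounded, it fixes exactly one.
\end{lemma}

\begin{proof}
If $J$ fixed two vertices, it would permute the finitely many geodesics between them, and a finite index subgroup would fix an edge. This proves the first claim. Applied to finite index subgroups, it also shows that a finite orbit of vertices is a single vertex. So it remains to rule out the possibility that all orbits of vertices are bounded and infinite.

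Suppose they are, and write $N_r(c)$ for the closed ball of integer radius $r$ about a vertex $c$. Choose a ball $N_R(z)$ of least radius that contains an orbit $Y$. Then choose a ball $N_r(c)$ of least radius that contains infinitely many points of $Y$. Both radii are positive. The orbit of $c$ is not contained in $N_{R-1}(z)$, so after translating $c$ we may assume it has distance at least $R$ from $z$.

For $y\neq c$ in $Y\cap N_r(c)$, follow a geodesic from $c$ to $y$ and then a geodesic from $y$ to $z$. The second has length at most $R$, so it avoids $c$. Erasing loops gives an embedded path from $c$ to $z$ of length at most $r+R$ with the same first edge. By fineness, only finitely many first edges occur. So some edge $[c,c']$ occurs for infinitely many $y$. These $y$ lie in $N_{r-1}(c')$, contrary to the choice of $r$.
\end{proof}

\section{Parabolically Geometrically Finite Groups}\label{sec:pgf}

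\subsection{PGF groups and their multicurves}

A \textit{twist group} is an infinite subgroup $H<\MCG$ with a finite index subgroup consisting of multitwists about a fixed multicurve. The curves that these multitwists actually twist about form the \textit{multicurve of} $H$. It does not depend on the finite index subgroup, and it is preserved by $H$.

\begin{definition}[PGF group]
A subgroup $K<\MCG$ is \textit{PGF relative to} a finite collection $\cH$ of twist groups if $K$ is hyperbolic relative to $\cH$ and, for some (hence any) curve $\gamma$, the map $k\mapsto k\gamma$ is a quasi-isometric embedding of $(K,d_{\widehat K})$ in $C(\Sigma)$. For a cone point $x$ of $\widehat K$, let $B_x$ be the multicurve of its stabilizer $K_x$. These are the multicurves \textit{associated} to $K$.
\end{definition}

In \cite{U26} there is one cone point for each component of $B_x$, so that the orbit map extends equivariantly by sending that cone point to that component. This defines the same class of groups.

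Part (a) of the next lemma is due to Loa \cite[Lemma 5.3]{L21}.

\begin{lemma}\label{lem:block}
Let $K$ be a PGF group. There is a constant $C$ such that the following hold for all distinct cone points $x,y$ of $\widehat K$.
\begin{enumerate}[label=(\alph*)]
\item $B_x$ and $B_y$ have no common component, and $B_y$ meets every piece of $B_x$.
\item $d_{\widehat K}(x,y)\leq C\,d(\beta,\beta')$ for all components $\beta$ of $B_x$ and $\beta'$ of $B_y$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (a) fails, some curve $\gamma$ crosses neither $B_x$ nor $B_y$: take a common component, or a component of $\partial S$ for a piece $S$ of $B_x$ that $B_y$ misses. The stabilizer $J$ of $\gamma$ in $K$ then contains finite index subgroups of $K_x$ and $K_y$. As $K$ is PGF, $J$ has bounded orbits in $\widehat K$, so it fixes a vertex $c$ by Lemma \ref{lem:fixed}. The infinite group $J\cap K_x$ fixes both $x$ and $c$, so $x=c$ by the same lemma. Likewise $y=c$, a contradiction.

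For (b), fix a curve $\gamma$. If $x$ is the cone point of $kH$, then $x$ is adjacent to $k$, and $B_x$ lies a uniformly bounded distance from $k\gamma$. Hence $d_{\widehat K}(x,y)\leq C_0\,d(\beta,\beta')+C_0$ for some constant $C_0$. By (a) we have $d(\beta,\beta')\geq 1$, so $C=2C_0$ works.
\end{proof}

\subsection{PGF graphs of groups}

\begin{definition}[PGF graph of groups]\label{def:graph}
A \textit{PGF graph of groups} $\cG$ is a finite connected bipartite graph of groups, with \textit{PGF vertices} (at least one) and \textit{twist vertices}, satisfying the following.
\begin{enumerate}[label=(\alph*)]
\item The group $G_u$ at a PGF vertex $u$ is PGF relative to a collection $\cH_u$. Each edge group at $u$ maps onto a member of $\cH_u$, and distinct edges at $u$ give distinct members.
\item The group $G_w$ at a twist vertex $w$ is a twist group. All edge groups at $w$ map onto the same normal subgroup $H_w$ of $G_w$, and $H_w$ is a twist group whose multicurve is sparse.
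\end{enumerate}
Let $G$ be the fundamental group of $\cG$. Let $\cH(\cG)$ consist of the twist vertex groups, together with those members of the collections $\cH_u$ that are not images of edge groups. A homomorphism $\phi:G\to\MCG$ is \textit{compatible} if its restriction to each vertex group is conjugation by an element of $\MCG$.
\end{definition}

Fix such a $\phi$, and let $T$ be the Bass--Serre tree \cite{S80}. We write $G_v$ for the stabilizer of a vertex $v$ of $T$. Then $\phi$ is injective on $G_v$, and $\phi(G_v)$ is a PGF group or a twist group according to the type of $v$. By normality, all edges at a twist vertex $w$ of $T$ have the same stabilizer $H_w$. Let $B_w$ be the multicurve of $\phi(H_w)$. It is sparse, and it is associated to $\phi(G_v)$ for each neighbor $v$ of $w$.

\begin{definition}[Local large projections]\label{def:llp}
The pair $(\cG,\phi)$ has $L$\textit{-local large projections} if the following holds for each twist vertex $w$ of $T$ and any two distinct neighbors $v,v'$ of $w$. If $B,B'\neq B_w$ are multicurves associated to $\phi(G_v),\phi(G_{v'})$ respectively, then $d_S(B,B')\geq L$ for every piece $S$ of $B_w$.
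\end{definition}

\begin{theorem}\label{thm:main}
Suppose $(\cG,\phi)$ has $L$-local large projections with $L\geq\max\{20,M+8\}$. Then $\phi$ is injective, and $\phi(G)$ is PGF relative to the images of the members of $\cH(\cG)$. If $f\in G$ has infinite order and is not conjugate into a member of $\cH(\cG)$, then $\phi(f)$ is pseudo-Anosov.
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} contains \cite[Theorem 3.16]{U26}, the full form of Theorem \ref{thm:intro}. There are two points to check.

First, a \textit{normalized} PGF graph of groups \cite[Definition 3.7]{U26} is obtained from one as in Definition \ref{def:graph}, with $G_w=H_w$ for all $w$, by giving some twist vertices one extra edge. This edge has group $H_w$ and leads to a valence one \textit{extension vertex}, whose group is a twist group $H_w\times Z$. (Some further conditions are imposed, which we do not need.) Collapsing the extra edge gives a twist vertex with $G_w=H_w\times Z$, as Definition \ref{def:graph} allows. The collapse does not change $G$, and $\phi$ remains compatible. Pairs of PGF vertices of the original tree with no PGF vertex between them become exactly the pairs of distinct neighbors of a twist vertex. So Udall's projection hypothesis becomes Definition \ref{def:llp}, and his peripheral collection is $\cH(\cG)$ up to conjugacy.

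Second, $M>1$, as one sees from two disjoint curves in the complement of a nonseparating curve. Projection distances are integers, so any that is at least $M+18$ is at least $\max\{20,M+8\}$.
\end{remark}

\section{Projections along a sequence of multicurves}\label{sec:chains}

\subsection{Admissible sequences}

The following definition follows \cite[Definition 4.6]{U26}.

\begin{definition}\label{def:adm}
A sequence of multicurves $B_0,\ldots,B_{n+1}$, with $n\geq0$, is $L$\textit{-admissible} if
\begin{enumerate}[label=(\alph*)]
\item consecutive terms have no common component, and
\item for $1\leq i\leq n$, the multicurve $B_i$ is sparse, and each piece $S$ of $B_i$ meets both $B_{i-1}$ and $B_{i+1}$ and satisfies $d_S(B_{i-1},B_{i+1})\geq L$.
\end{enumerate}
\end{definition}

For the rest of this section, fix an $L$-admissible sequence with $L\geq\max\{20,M+8\}$, and choose any component $\beta_i$ of each $B_i$. For $1\leq i\leq n$, we say that a curve $\gamma$ \textit{precedes} a piece $S$ of $B_i$ if $\gamma$ meets $S$ and
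$$d_S(\gamma,B_{i-1})\leq 6.$$
This property passes forward along the sequence. It does so even if we start with $8$ in place of $6$, which will let us transfer it from a curve to an adjacent one.

\begin{lemma}\label{lem:step}
Let $1\leq i<n$. Suppose a curve $\gamma$ meets a piece $S$ of $B_i$ and $d_S(\gamma,B_{i-1})\leq 8$. Then $\gamma$ precedes every piece $S'$ of $B_{i+1}$ that meets $S$.
\end{lemma}

\begin{proof}
The connected set $S$ meets $S'$, but it is not contained in $S'$ because it meets $B_{i+1}$. Hence $S$ meets $\partial S'$. In the same way $S'$ meets $\partial S$. By Proposition \ref{prop:lip},
$$d_S(\gamma,\partial S')\geq d_S(B_{i-1},B_{i+1})-d_S(B_{i-1},\gamma)-d_S(\partial S',B_{i+1})\geq 20-8-2=10.$$
In particular $\gamma$ crosses $\partial S'$, and so meets $S'$. Proposition \ref{prop:behrstock} now gives $d_{S'}(\gamma,\partial S)\leq4$. As $\partial S\subset B_i$, we get $d_{S'}(\gamma,B_i)\leq 4+2=6$.
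\end{proof}

\begin{lemma}\label{lem:spread}
Suppose $\gamma$ precedes a piece of $B_i$, and let $i\leq j\leq n$. Then $\gamma$ precedes some piece of $B_j$. If $j\geq i+2g-3$, then $\gamma$ precedes every piece of $B_j$.
\end{lemma}

\begin{proof}
Let $V_j$ be the closure of the union of the pieces of $B_j$ that $\gamma$ precedes. A piece of $B_j$ lies in the closure of the union of the pieces of $B_{j+1}$ that meet it. So Lemma \ref{lem:step} gives
$$\varnothing\neq V_i\subset V_{i+1}\subset\cdots\subset V_n.$$
If $V_j\neq\Sigma$, its frontier is a nonempty union of components of $B_j$. As $B_j$ and $B_{j+1}$ have no common component, it follows that $V_j\neq V_{j+1}$. Thus the area increases by at least $2\pi$ at each step until $\Sigma$ is reached. It starts at $2\pi$ or more, and $\Sigma$ has area $2\pi(2g-2)$. Hence $V_j=\Sigma$ for $j\geq i+2g-3$.
\end{proof}

\subsection{Distance in the curve graph}

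For a curve $\gamma$, let $h(\gamma)$ be the least $i\in\{1,\ldots,n\}$ such that $\gamma$ precedes a piece of $B_i$. If there is no such $i$, put $h(\gamma)=n+1$.

\begin{lemma}\label{lem:height}
The function $h$ is $(2g-1)$-Lipschitz on the vertices of $C(\Sigma)$. Moreover, $h(\beta_0)=1$ and $h(\beta_{n+1})=n+1$. In particular, \eqref{eq:one} holds.
\end{lemma}

\begin{proof}
We may assume $n\geq 1$. Let $\gamma,\gamma'$ be disjoint curves and put $j=h(\gamma)+2g-3$. By symmetry, the Lipschitz bound follows once we show $h(\gamma')\leq j+2$. This is clear if $j+2>n$, so assume $j+2\leq n$. By Lemma \ref{lem:spread}, $\gamma$ precedes every piece of $B_j$ and of $B_{j+1}$. The curve $\gamma'$ is not a component of both, so it meets a piece $S$ of $B_k$ for some $k\in\{j,j+1\}$. Then
$$d_S(\gamma',B_{k-1})\leq d_S(\gamma',\gamma)+d_S(\gamma,B_{k-1})\leq 2+6=8.$$
By Lemma \ref{lem:step}, $\gamma'$ precedes a piece of $B_{k+1}$. So $h(\gamma')\leq k+1\leq j+2$.

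Since $\beta_0$ is not a component of $B_1$, it meets a piece $S$ of $B_1$, and $d_S(\beta_0,B_0)\leq 2$. Thus $h(\beta_0)=1$. If $h(\beta_{n+1})\leq n$, then $\beta_{n+1}$ precedes a piece $S$ of $B_n$ by Lemma \ref{lem:spread}. This gives $d_S(B_{n-1},B_{n+1})\leq 6+2<L$, which is impossible.
\end{proof}

\begin{proposition}\label{prop:chain}
We have
$$\sum_{i=0}^n d(\beta_i,\beta_{i+1})\leq (12g-5)\,d(\beta_0,\beta_{n+1}).$$
\end{proposition}

\begin{proof}
Let $1\leq i\leq n$. Since $h(\beta_0)=1$, Lemma \ref{lem:spread} shows that $\beta_0$ precedes a piece $S$ of $B_i$. Choose a component $\beta$ of $B_{i+1}$ that meets $S$. Then
$$d_S(\beta_0,\beta)\geq d_S(B_{i-1},B_{i+1})-6-2\geq M.$$
By Proposition \ref{prop:bgi}, a geodesic from $\beta_0$ to $\beta$ has a vertex $\alpha$ that does not meet $S$. This curve does not cross $\partial S\subset B_i$, so $d(\alpha,\beta_i)\leq2$. Using also $d(\beta,\beta_{i+1})\leq 1$, we find
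\begin{align*}
d(\beta_0,\beta_i)+d(\beta_i,\beta_{i+1})&\leq \big(d(\beta_0,\alpha)+2\big)+\big(2+d(\alpha,\beta)+1\big)\\
&=d(\beta_0,\beta)+5\ \leq\ d(\beta_0,\beta_{i+1})+6.
\end{align*}
Adding these inequalities for $i=1,\ldots,n$ and cancelling gives \eqref{eq:two}. By \eqref{eq:one}, the term $6n$ there is at most $(12g-6)\,d(\beta_0,\beta_{n+1})$.
\end{proof}

\section{The Combination Theorem}\label{sec:proof}

Let $(\cG,\phi)$ be as in Theorem \ref{thm:main}. If $\cG$ has no edges, then $\phi$ is a conjugation of a PGF group, and the statement about pseudo-Anosovs follows from Lemma \ref{lem:fixed} as in the last paragraph below. So we assume that $\cG$ has an edge.

We first build a graph for $G$ to act on, as in \cite[Theorem 1.4]{BW13}. Take the disjoint union of the $G$-graphs $G\times_{G_u}\widehat{G_u}$ over the PGF vertices $u$ of $\cG$. It has one component $X_v$ for each PGF vertex $v$ of $T$. We call $X_v$ a \textit{block}. It is a coned off Cayley graph for $G_v\cong\phi(G_v)$, so each of its cone points $x$ carries a multicurve $B_x$ associated to $\phi(G_v)$. We have $B_{fx}=\phi(f)B_x$ for all $f\in G$.

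The edges of $T$ at $v$ correspond to cosets of edge groups. By Definition \ref{def:graph}(a), they therefore determine \emph{distinct} cone points of $X_v$. For each twist vertex $w$ of $T$, identify all the cone points determined by edges at $w$ to a single vertex, again called $w$. Each of them carries the multicurve $B_w$, so the notation $B_x$ remains well defined. Let $X$ be the resulting connected $G$-graph.

\begin{lemma}\label{lem:relhyp}
The graph $X$ and the collection $\cH(\cG)$ satisfy the hypotheses of Proposition \ref{prop:bowditch}.
\end{lemma}

\begin{proof}
The blocks embed in $X$, and they are joined at single vertices in the pattern of the tree $T$. An embedded path between two given vertices therefore passes through a fixed finite sequence of blocks, entering and leaving each at fixed vertices. Since the blocks are fine, so is $X$. For the same reason, a geodesic triangle in $X$ breaks into geodesic triangles and bigons that lie in single blocks. The blocks have finitely many isometry types and are hyperbolic, so $X$ is hyperbolic.

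Each edge lies in a unique block, so edge stabilizers are finite and there are finitely many orbits of edges. A glued vertex $w$ has stabilizer $G_w$. Any other vertex lies in a unique block $X_v$, and has the same stabilizer in $G$ as in $G_v$. Hence $\cH(\cG)$ lists the stabilizers of the cone points, one for each orbit. These are finitely generated, being isomorphic to twist groups. They are proper because $G_v$ fixes no cone point of $X_v$. Finally, $G$ is finitely generated because its vertex groups are and $\cG$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Up to conjugacy in $\MCG$ there are finitely many groups $\phi(G_v)$, so one constant $C$ serves in Lemma \ref{lem:block} for every block. We claim that for all cone points $x,y$ of $X$, and all components $\beta$ of $B_x$ and $\beta'$ of $B_y$,
\begin{equation}\label{eq:lower}
d_X(x,y)\leq C(12g-5)\,d(\beta,\beta').
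\end{equation}
We may assume $x\neq y$. Take a shortest path $v_0,w_1,v_1,\ldots,w_n,v_n$ in $T$ between PGF vertices with $x\in X_{v_0}$ and $y\in X_{v_n}$. Put $x_0=x$, $x_{n+1}=y$, and $x_i=w_i$ for $1\leq i\leq n$. As the path is shortest, $x_i$ and $x_{i+1}$ are distinct cone points of $X_{v_i}$ for each $0\leq i\leq n$.

The sequence $B_{x_0},\ldots,B_{x_{n+1}}$ is $L$-admissible. Indeed, each $B_{w_i}$ is sparse. By Lemma \ref{lem:block}(a), consecutive terms have no common component and meet each other's pieces. In particular they are distinct, so Definition \ref{def:llp}, applied to $w_i$ and its neighbors $v_{i-1},v_i$, gives the projection bound. Choose components $\beta_i$ of $B_{x_i}$ with $\beta_0=\beta$ and $\beta_{n+1}=\beta'$. Lemma \ref{lem:block}(b) and Proposition \ref{prop:chain} give
$$d_X(x,y)\leq\sum_{i=0}^n d_{X_{v_i}}(x_i,x_{i+1})\leq C\sum_{i=0}^n d(\beta_i,\beta_{i+1})\leq C(12g-5)\,d(\beta,\beta'),$$
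which is \eqref{eq:lower}.

Now fix a cone point $x$ and a component $\beta$ of $B_x$, and consider the orbit map $f\mapsto\phi(f)\beta$ on $(G,d_{\widehat G})$. It is Lipschitz, because $G$ is finitely generated and each member of $\cH(\cG)$ preserves a multicurve. By \eqref{eq:lower}, $d(\beta,\phi(f)\beta)$ is at least a fixed positive multiple of $d_X(x,fx)$. So by Lemma \ref{lem:relhyp} and Proposition \ref{prop:bowditch}, $G$ is hyperbolic relative to $\cH(\cG)$ and the orbit map is a quasi-isometric embedding.

Finally, suppose $f\in G$ has infinite order and $\phi(f)$ is not pseudo-Anosov. A power of $\phi(f)$ then fixes a curve, so $\langle f\rangle$ has bounded orbits in $C(\Sigma)$, and hence in $X$. By Lemma \ref{lem:fixed} it fixes a vertex, which must be a cone point. Thus $f$ is conjugate into a member of $\cH(\cG)$, proving the last assertion of the theorem. In particular, an element of $\ker\phi$ has finite order or is conjugate into a member of $\cH(\cG)$. In both cases it fixes a vertex of $T$, and so is trivial because $\phi$ is injective on vertex stabilizers. Therefore $\phi$ is injective, and its image is PGF relative to the images of the members of $\cH(\cG)$.
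\end{proof}

\end{document}
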